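# Non-abelian Z-theory to all orders: equation of motion and action from the Drinfeld associator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mafra and Schlotterer conjectured an all-order equation of motion for Z-theory, the scalar theory whose tree amplitudes are open-string disk integrals. We prove their conjecture and evaluate all of its regularized integrals. Each vertex becomes an explicit expression in the Drinfeld associator, with no integration or pole subtraction left to perform. We then give a local action in closed form whose Euler–Lagrange equation is equivalent to theirs without any field redefinition. We also construct a manifestly biadjoint action for closed-string sphere integrals.

## 1. Introduction

At tree level, the $\alpha'$-dependence of massless open-superstring amplitudes is carried by integrals over the boundary of the disk [2,3]. For $n=p+1$ punctures, with $z_n=\infty$ and $z_{ji}=z_j-z_i$, these are

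$$
Z(12\ldots p,n|B,n)=\alpha'^{\,p-2}\!\!\int\limits_{0=z_1<\dots<z_p=1}\!\! dz_2\cdots dz_{p-1}\;\omega_B\prod_{i<j}^p z_{ji}^{\alpha's_{ij}},\qquad \omega_B=\frac1{z_{b_2b_1}\cdots z_{b_pb_{p-1}}}.\tag{1.1}
$$

Here $B$ is a permutation of $12\ldots p$, and other domains follow by relabelling. The integrals can be read as tree amplitudes of a bi-colored scalar $\Phi$, in a theory called Z-theory [4]. Mafra and Schlotterer [1] proposed that their $\alpha'$-expansion is generated by the Berends–Giele (BG) recursion [5] of

$$
\frac12\Box\Phi=\sum_{p\ge2}(-\alpha')^{p-2}\!\int^{\rm eom}\prod_{i<j}^p|z_{ij}|^{\alpha'\partial_{ij}}\Big(\sum_{l=1}^{p-1}\frac{[\Phi_{12\ldots l},\Phi_{p,p-1\ldots l+1}]}{(z_{12}\cdots z_{l-1,l})(z_{p,p-1}\cdots z_{l+2,l+1})}+{\rm perm}(2,\ldots,p{-}1)\Big),\tag{1.2}
$$

where $\Phi_{12\ldots l}$ is a left-nested commutator. The integrals in (1.2) diverge. The symbol $\int^{\rm eom}$ prescribes a regularization, a "simpset" basis of integrands and an integration order for each basis element. These rules were found empirically. Their justification, an expression through the Drinfeld associator and a Lagrangian were all left as open problems in [1].

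This paper solves the three problems. We first prove (1.2) to all orders in fields and derivatives. We then carry out all of its integrals, with the result

$$
\boxed{\ \frac12\Box\Phi=\sum_{p\ge2}\alpha'^{\,p-2}\sum_{T\in\mathcal S_p}\big(\mathcal D_{a_1}\mathcal D_{a_2}\cdots\mathcal D_{a_{p-2}}1\big)\Big|_{e_{ij}\to\alpha'\partial_{ij}}L_T(\Phi)\ }\tag{1.3}
$$

The $L_T$ are nested commutators labelled by simpset trees $T$, and $a_1\ldots a_{p-2}$ is an integration order for $T$. Each $\mathcal D_j$ is an algebraic operation on braid generators $e_{ij}$, built from two associators in (5.5).

Finally, we show that (1.3) is equivalent to the stationarity of

$$
S=\int d^Dx\,\Big(\frac14\langle\Phi,\Box\Phi\rangle-\sum_{p\ge2}\frac1{p+1}\sum_{T\in\mathcal S_p}\langle W_T\,L_T(\Phi),\Phi\rangle\Big),\tag{1.4}
$$

where $W_T$ is the pole-free part of a disk integral expanded in planar variables.

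### 1.1 Z-theory, associators and effective actions

The vertices of (1.2) were computed through $\alpha'^7$ in [1]; see [6] for a review. To our knowledge, no all-order proof has appeared. Pole subtractions for disk integrals were developed in [3]. Brown and Dupont [7] proved an expansion into propagators times convergent integrals, which has the same form as (6.3) below. It uses dihedral coordinates and does not address the prescription of [1].

Associators compute complete disk integrals one multiplicity at a time [8–10], and the same holds for sphere integrals [11]. Our derivation of (1.3) shares its use of the Knizhnik–Zamolodchikov (KZ) equation with these works. Its output, however, is the local vertices, finitely many of which determine a given order in $\alpha'$ at every multiplicity.

The closest recent work is Jejjala's D-brane effective action [12], in which an associator generates both the gluon amplitudes and the exchange diagrams subtracted from them. No exchange diagrams enter (1.3). That local contact terms exist follows from factorization by a standard argument, used in [12,13] and in section 3. What is new here is their evaluation, and the fact that (1.2) and (1.4) describe the same field. Regularized integrals of logarithmic forms on $\mathcal M_{0,n}$ also serve as structure constants in Alm's $A_\infty$ algebra [14].

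### 1.2 Outline

Section 2 reviews the ingredients of (1.2). Section 3 identifies the only vertices it can have, and section 4 proves that $\int^{\rm eom}$ produces them. Sections 5 and 6 derive (1.3) and (1.4), and section 7 treats closed strings. Four lemmas are proved in the appendices. Throughout, sums over the number of fields are formal, and no Gram-determinant constraints are imposed.

## 2. Review and preliminaries

### 2.1 String disk integrals

Set $s_{ij}=k_i\cdot k_j$. For a set $A$, let $k_A=\sum_{i\in A}k_i$ and $s_A=\sum_{i<j\in A}s_{ij}$, so that $s_A=\frac12k_A^2$ for massless $k_i$. To a tree $T$ with vertices $1,\ldots,p$ we assign

$$
\omega_T=\prod_{(ij)\in T,\ i<j}\frac1{z_{ji}}.\tag{2.1}
$$

For any linear combination $\omega$ of these functions, $J[\omega]$ denotes the right-hand side of (1.1) with $\omega$ in place of $\omega_B$. We write $J_T=J[\omega_T]$ and treat all $s_{ij}$ as independent. The overall sign in (1.1) is the one used in the BG recursion of [1].

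Since $z_{p1}=1$,

$$
J_T\ \text{ does not depend on }\ s_{1p}.\tag{2.2}
$$

The on-shell condition $s_{12\ldots p}=0$ merely fixes this absent variable.

An *interval* will mean a set $A$ of consecutive labels with $2\le|A|\le p-1$. It is a *channel* of $T$ if the induced graph $T|A$ is connected. Contracting a channel gives a tree $T/A$, whose new vertex carries momentum $k_A$. We need the standard factorization property (cf. [3,7]) in the following form, proved in appendix B.1.

**Lemma 1.** *The product $J_T\prod_{\rm channels}s_A$ is holomorphic where ${\rm Re}\,\alpha's_A>-1$ for all intervals $A$. For each channel,*

$$
s_AJ_T\big|_{s_A=0}=J_{T|A}\,J_{T/A}.\tag{2.3}
$$

### 2.2 The simpset basis

Consider nested commutators of letters $\xi_1,\ldots,\xi_p$, each used once, in which every bracket has its smallest label in the left entry and its largest in the right entry. These monomials also occur in [15].

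For each bracket, with label set $R$, draw the edge $(\min R,\max R)$. The result is a tree $T$. We call the commutator $L_T$, and the set of all such trees $\mathcal S_p$. The corresponding $\omega_T$ form the simpset basis, obtained in section 4.2 of [1] by repeatedly factoring out the most separated pair of labels.

We label a simpset tree by its edges other than $(1p)$. For example,

$$
L_{12,13}=[[[\xi_1,\xi_2],\xi_3],\xi_4],\qquad L_{23,13}=[[\xi_1,[\xi_2,\xi_3]],\xi_4],\qquad L_{24,13}=[[\xi_1,\xi_3],[\xi_2,\xi_4]].
$$

The next identity, proved in appendix A, performs the change of basis in closed form.

**Lemma 2.** *With $\xi_B=\xi_{b_1}\cdots\xi_{b_p}$,*

$$
\Omega_p\equiv\sum_{B}\omega_B\,\xi_B=\sum_{T\in\mathcal S_p}\omega_TL_T .\tag{2.4}
$$

*At $z_{p1}=1$, the expression in large parentheses in (1.2) equals $(-1)^{p-2}\Omega_p$.*

The field $\Phi$ takes values in the tensor product of a matrix algebra and a matrix Lie algebra, both with nondegenerate trace form. As in [1], a Lie polynomial acts by

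$$
L(t_1\otimes\xi_1,\ldots,t_p\otimes\xi_p)=t_1\cdots t_p\otimes L(\xi_1,\ldots,\xi_p).
$$

We abbreviate $L(\Phi)=L(\Phi,\ldots,\Phi)$, and $\partial_{ij}=\partial_i\cdot\partial_j$ acts on the $i$-th and $j$-th entries.

### 2.3 Regularization and integration orders

To evaluate $\int^{\rm eom}$, one expands the integrand in $\alpha'$ and integrates over $z_{a_1},z_{a_2},\ldots,z_{a_{p-2}}$ in turn. Each variable runs between its nearest unintegrated neighbors $z_b<z_c$.

At each step the integrand is a hyperlogarithm with rational coefficients [16,17]. It therefore has an expansion in powers and logarithms at both endpoints. One defines

$$
{\rm reg}\int_{z_b}^{z_c}dz\,f=\text{term independent of }\epsilon,\epsilon'\text{ in the expansion of }\int_{z_b+\epsilon}^{z_c-\epsilon'}dz\,f .\tag{2.5}
$$

This is the shuffle regularization of section 4.1 of [1]. The terms $i\pi$ in that reference come from splitting $\int_{z_b}^{z_c}=\int_0^{z_c}-\int_0^{z_b}$, which we never do. For instance, (2.5) reproduces the six-point example in section 4.4 of [1]:

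$$
{\rm reg}\int_0^1\!dz_2\int_{z_2}^1\!dz_4\int_{z_2}^{z_4}\!dz_3\,\frac{\ln z_2}{z_{52}z_{24}z_{43}}=-\frac12\int_0^1dz_2\,\frac{\ln z_2\,\ln^2(1-z_2)}{1-z_2}=\zeta_4 .
$$

To describe the orders, fix $T\in\mathcal S_p$. For $1<j<p$, let $R_j$ be the largest bracket of $L_T$ in which $j$ is the smallest or the largest label. Let $\pi(j)$ be the opposite extreme of $R_j$.

Every inner bracket shares exactly one extreme with the bracket enclosing it. Hence every inner bracket is $R_j$ for exactly one $j$, and $\pi(j)$ is the shared extreme. The edges of $T$ are $(1p)$ and the pairs $(j,\pi(j))$. The rule "ord" in section 4.3 of [1] reads

$$
\text{integrate over } z_i \text{ before } z_j \text{ whenever } R_i\subsetneq R_j .\tag{2.6}
$$

These orders have two properties.

**(a)** *The interior points of each channel are integrated before either of its endpoints.* The points $1$ and $p$ count as never integrated.

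To see this, let $R$ be the smallest bracket containing a channel $A$. Then $A$ meets both entries of $R$. Since $T|A$ is connected, it contains the only edge between them, $(\min R,\max R)$. As $A$ is an interval, $A=R$. An interior point $i$ then has $R_i\subsetneq A$, while an endpoint $j\ne1,p$ has $R_j\supseteq A$.

**(b)** *When $z_j$ is integrated, its only edge to an unintegrated point is $(j,\pi(j))$.*

Indeed, $\pi(i)$ is an extreme of the bracket enclosing $R_i$, so every $i$ is integrated before $\pi(i)$.

## 3. Berends–Giele recursion for disk integrals

We first determine what the vertices must be. At four points,

$$
J_{12}=\frac F{s_{12}}=V_{12}+\frac1{s_{12}},\qquad F=\frac{\Gamma(1+\alpha's_{12})\Gamma(1+\alpha's_{23})}{\Gamma(1+\alpha's_{12}+\alpha's_{23})},
$$

defines a local vertex $V_{12}$. A five-point example is

$$
J_{12,13}=V_{12,13}+\frac{V_{12}(k_{12},k_3,k_4)}{s_{12}}+\frac{J_{12}(k_1,k_2,k_3)}{s_{123}}.\tag{3.1}
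$$

In general, consider a deconcatenation $\mathbf A=(A_1,\ldots,A_m)$ of $12\ldots p$ into $m\ge2$ nonempty blocks. Call it *compatible* with $T$ if every $T|A_i$ is connected, and let $T/\mathbf A$ be the tree obtained by contracting the blocks. Define $V_T$ for every tree by

$$
J_T=\sum_{\mathbf A\ \rm compatible}V_{T/\mathbf A}(k_{A_1},\ldots,k_{A_m})\prod_{|A_i|\ge2}\frac{J_{T|A_i}}{s_{A_i}} .\tag{3.2}
$$

The arguments indicate the substitution $s_{ij}\to k_{A_i}\cdot k_{A_j}$. The deconcatenation into single letters contributes $V_T$ itself, so (3.2) is a recursive definition starting from $V=1$ at $p=2$. It is the minimal subtraction of appendix E of [1].

**Theorem 1.** *The function $V_T$ is holomorphic near $s_{ij}=0$, independent of $s_{1p}$, and linear in $\omega_T$. The equation*

$$
\frac12\Box\Phi=\sum_{p\ge2}\sum_{T\in\mathcal S_p}V_T(\partial_{ij})\,L_T(\Phi)\tag{3.3}
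$$

*has the disk integrals as its tree amplitudes. It is the only such equation whose $p$-linear vertex depends only on the $\partial_{ij}$ with $i<j$ and $(i,j)\neq(1,p)$.*

**Proof.** We use induction on $p$. Near the origin, $V_T$ can have at most simple poles at $s_A=0$, with $A$ a channel.

A term of (3.2) other than $V_T$ has this pole only if $A$ lies within one block. By (2.3), its residue is $J_{T|A}$ times the corresponding term in the recursion for $J_{T/A}$. Every term of that recursion occurs once. The residues thus add up to $J_{T|A}J_{T/A}$, which is the residue of $J_T$. Hence $V_T$ has no pole.

In those same terms, $s_{1p}$ could enter only through $k_{A_1}\cdot k_{A_m}$, which is absent by induction. By (2.2), $V_T$ is independent of $s_{1p}$.

For linearity, put $z_a=w_i+ty_a$ for $a\in A_i$. As $t\to0$, the function $t^{p-m}\omega_T$ tends to $\omega_{T/\mathbf A}(w)\prod_i\omega_{T|A_i}(y)$ if $\mathbf A$ is compatible, and to zero otherwise. The limit is linear in $\omega_T$, so by induction $V_T=V[\omega_T]$ for a linear map $V$.

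In the same limit, $\omega_B$ survives exactly when the letters of each block are adjacent in $B$. Therefore $t^{p-m}\Omega_p\to\Omega_m(\Omega_{A_1},\ldots,\Omega_{A_m})$, where $\Omega_A$ is formed from the letters of $A$. Set $\phi_i=\xi_i$ and $\phi_A=J[\Omega_A]/s_A$. Then (3.2) becomes

$$
s_A\phi_A=\sum_{m\ge2}\ \sum_{A=A_1\ldots A_m}V\big[\Omega_m(\phi_{A_1},\ldots,\phi_{A_m})\big](k_{A_1},\ldots,k_{A_m}).\tag{3.4}
$$

By Lemma 2, this is (3.3) evaluated on the perturbiner $\Phi=\sum_Ae^{k_A\cdot x}\,t_{a_1}\cdots t_{a_{|A|}}\otimes\phi_A$ with $k_i^2=0$. The coefficient of $\xi_B$ in $s_A\phi_A$ is $Z(A,n|B,n)$.

Conversely, vertices of the stated form make $s_{1\ldots p}\phi_{1\ldots p}$ independent of $s_{1p}$. Agreement with $J[\Omega_p]$ on shell then implies agreement everywhere, and (3.4) fixes the vertices recursively. ∎

## 4. Local disk integrals as constant terms

The content of the conjecture (1.2) is that $\int^{\rm eom}$ computes $V_T$. We prove this by turning the regularization into an algebraic operation on the full disk integral.

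### 4.1 Analytic regulators

Fix an integration order. At the $m$-th step, where $z=z_{a_m}$ runs from $z_b$ to $z_c$, insert the factor $(z-z_b)^{\lambda_{2m-1}}(z_c-z)^{\lambda_{2m}}$. This is a form of analytic regularization [18].

A pair $(ij)$ receives at most one regulator, namely when the first of its two points is integrated. Call that regulator $\lambda_{ij}$, and set $\lambda_{ij}=0$ if there is none. The regulated integral is again a disk integral:

$$
I_T=\alpha'^{\,2-p}J_T\big|_{\alpha's_{ij}\to\alpha's_{ij}+\lambda_{ij}}.\tag{4.1}
$$

At fixed $s_{ij}$, expand it as a Laurent series in the region

$$
|\alpha'|\ll|\lambda_1|\ll|\lambda_2|\ll\dots\ll|\lambda_{2p-4}|\ll1.\tag{4.2}
$$

Let ${\rm CT}$ extract the part independent of all regulators. The following is proved in appendix B.2.

**Lemma 3.** *For every tree and every integration order, the iterated regularized integral of $\omega_T\prod z_{ji}^{\alpha's_{ij}}$ equals ${\rm CT}\,I_T$ as a series in $\alpha'$.*

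### 4.2 A five-point example

Consider the last term of (3.1). If $z_2$ is integrated first, the pair $(13)$ receives the dominant regulator in $s_{123}$. The numerator does not depend on $s_{13}$. Only negative powers of $\lambda_{13}$ occur, and the constant term vanishes.

If $z_3$ is integrated first, the dominant regulator in $s_{123}$ is $\lambda_{12}$, which does occur in the numerator. The term $\alpha'^3\zeta_3s_{23}(s_{12}+s_{23})/s_{123}$ then leaves the constant $\alpha'^3\zeta_3s_{23}$. This is the discrepancy between the two orders observed in section 4.1 of [1].

### 4.3 Proof of the all-order prescription

**Theorem 2.** *For any tree $T$ and any integration order with property (a),*

$$
\alpha'^{\,p-2}\ {\rm reg}\!\int\omega_T\prod_{i<j}z_{ji}^{\alpha's_{ij}}=V_T .\tag{4.3}
$$

*In particular, (1.2) coincides with (3.3), and it generates all disk integrals to all orders in $\alpha'$.*

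**Proof.** Insert (3.2) into (4.1) and use Lemma 3. Since $V_T$ is holomorphic, its constant term is obtained by setting the regulators to zero. It remains to show that ${\rm CT}$ annihilates every other term.

Such a term has a block $A=\{i,\ldots,j\}$ which is a channel. By (a), the interior of $A$ has already been integrated when the first of $z_i,z_j$ is reached. The other one is then an integration limit, so the pair $(ij)$ receives a regulator $\lambda_{ij}$. Any other regulated pair in $A$ contains an interior point, so its regulator belongs to an earlier step. The propagator of $A$ is therefore proportional to $1/(\lambda_{ij}+\eta)$, with $|\eta|<|\lambda_{ij}|$ in the region (4.2).

No other factor of this term depends on $\lambda_{ij}$:

- the vertex $V_{T/\mathbf A}$ involves only pairs from different blocks;
- the factors for the other blocks involve other labels;
- $J_{T|A}$ is independent of $s_{ij}$ by (2.2).

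The term thus contains only negative powers of $\lambda_{ij}$, which proves (4.3). The orders (2.6) satisfy (a), so Lemma 2 and the linearity of $V$ turn (1.2) into (3.3). ∎

## 5. Z-theory vertices from the Drinfeld associator

### 5.1 The associator and the braid algebra

Let $G_0\simeq x^{e_0}$ and $G_1\simeq(1-x)^{e_1}$ be the solutions of

$$
G'(x)=\Big(\frac{e_0}x+\frac{e_1}{x-1}\Big)G(x)\tag{5.1}
$$

normalized at $x=0$ and $x=1$, respectively. The Drinfeld associator [19] is

$$
\Psi(e_0,e_1)=G_1^{-1}G_0=1-\zeta_2[e_0,e_1]+\zeta_3\big([e_1,[e_1,e_0]]-[e_0,[e_0,e_1]]\big)+\dots\tag{5.2}
$$

Its coefficients in degree $w$ are explicitly known integer combinations of multiple zeta values (MZVs) of weight $w$ [20].

For a set of labels $R$, let $U_R$ be the algebra of formal series in generators $e_{ij}=e_{ji}$ subject to

$$
[e_{ij},e_{kl}]=0,\qquad[e_{ij},e_{ik}+e_{jk}]=0\qquad(i,j,k,l\ \text{distinct}).\tag{5.3}
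$$

Fix $j\in R$. The Lie algebra defined by (5.3) is the semidirect product of the free Lie algebra on the $e_{ij}$, $i\ne j$, with the Lie algebra for $R\setminus j$ [19,21]. By the Poincaré–Birkhoff–Witt theorem, each $u\in U_R$ has a unique decomposition

$$
u=u_0+\sum_{i\neq j}e_{ij}\,\delta^j_i(u),\qquad u_0\in U_{R\setminus j},\quad\delta^j_i(u)\in U_R .\tag{5.4}
$$

To compute the Fox derivative $\delta_i^j$, move all generators carrying the label $j$ to the left using (5.3), and strip off the first letter. We also need the homomorphism $\Delta_i^j:U_{R\setminus j}\to U_R$ that sends $e_{il}\mapsto e_{il}+e_{jl}$ for all $l$ and fixes the other generators.

### 5.2 The all-order formula

Fix $T\in\mathcal S_p$ and an order obeying (2.6). For $j=a_m$, let $R=\{1,\ldots,p\}\setminus\{a_1,\ldots,a_{m-1}\}$, and let $b<j<c$ be the neighbors of $j$ in $R$. With $h_k=\sum_{l\in R,\,l<k}e_{lk}$, define $\mathcal D_j:U_{R\setminus j}\to U_R$ by

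$$
\mathcal D_j\,u={\rm sgn}\big(j-\pi(j)\big)\ \delta^j_{\pi(j)}\Big(\Delta^j_c(u)\,\Psi(h_j,e_{jc})-\Delta^j_b(u)\,\Psi(h_b,e_{bj})\Big).\tag{5.5}
$$

**Theorem 3.** *The vertices of Z-theory are*

$$
V_T=\alpha'^{\,p-2}\big(\mathcal D_{a_1}\cdots\mathcal D_{a_{p-2}}1\big)\big|_{e_{ij}\to\alpha's_{ij}},\tag{5.6}
$$

*so (1.3) holds. All coefficients at order $\alpha'^w$ are integer combinations of MZVs of weight $w$.*

**Proof.** Let $Y_R$ be the $U_R$-valued solution of the KZ equation

$$
dY_R=\sum_{i<k}e_{ik}\,d\ln z_{ki}\;Y_R
$$

on the ordered real configurations. Normalize it by $Y_R\simeq\prod_{k>1}z_{k1}^{h_k}$ in the regime where each $z_{k1}$ is much smaller than the next [19]. The $h_k$ commute with one another.

We need the behavior of $Y_R$ when two neighbors $i<k$ collide. The limit of $z_{ki}^{-e_{ik}}Y_R$ solves the KZ equation with these two points merged. Hence

$$
Y_R\simeq z_{ki}^{e_{ik}}\,\Delta(Y)\,C ,\tag{5.7}
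$$

where $Y$ is the normalized solution with one point fewer, $\Delta$ doubles the merged point, and $C$ is constant. In each degree, the corrections are of order $z_{ki}$ times powers of $\ln z_{ki}$.

To find $C$, keep all distances strongly ordered except for the ratio $x=z_{i1}/z_{k1}$. The KZ equation reduces to (5.1) with $(e_0,e_1)=(h_i,e_{ik})$, and

$$
Y_R\simeq z_{k1}^{h_i+h_k}\prod_{l\ne1,i,k}z_{l1}^{h_l}\ G_0(x).
$$

The prefactor commutes with $h_i$ and $e_{ik}$. Substituting $G_0=G_1\Psi$, with $G_1\simeq(z_{ki}/z_{k1})^{e_{ik}}$, gives $C=\Psi(h_i,e_{ik})$. For $i=1$, the normalization directly gives $C=1=\Psi(0,e_{1k})$.

Now integrate the KZ equation over $z_j$. The rule (2.5) replaces the first factor of (5.7) by $1$ at both endpoints, so

$$
\sum_{i\ne j}e_{ij}\ {\rm reg}\!\int_{z_b}^{z_c}\frac{dz_j\;Y_R}{z_j-z_i}=\Delta^j_c(Y_{R\setminus j})\,\Psi(h_j,e_{jc})-\Delta^j_b(Y_{R\setminus j})\,\Psi(h_b,e_{bj}).
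$$

The uniqueness of (5.4) separates the terms on the left. In particular,

$$
{\rm reg}\!\int_{z_b}^{z_c}\frac{dz_j\;Y_R}{|z_j-z_{\pi(j)}|}=\mathcal D_j\,Y_{R\setminus j}.\tag{5.8}
$$

By property (b), each step in the integration of $\omega_TY_{\{1,\ldots,p\}}$ has the form (5.8). The maps $\mathcal D_j$ are linear and independent of the punctures, so they commute with the later integrations degree by degree. The process ends with $Y_{\{1,p\}}=z_{p1}^{e_{1p}}=1$.

The substitution $e_{ij}\to\alpha's_{ij}$ respects (5.3) and maps $Y_{\{1,\ldots,p\}}$ to $\prod z_{ji}^{\alpha's_{ij}}$. Theorem 2 now gives (5.6).

Finally, $\Delta$ and $\delta$ are defined over the integers. Each of the $p-2$ Fox derivatives lowers the degree by one, which the prefactor $\alpha'^{\,p-2}$ compensates. Products of MZVs are integer combinations of MZVs by the shuffle relations. ∎

### 5.3 Examples

Take $p=4$, the order $23$ and $\pi(3)=1$. The innermost operation is

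$$
u=\mathcal D_31=\delta^3_1\big(\Psi(e_{13},e_{34})-1\big)=-\zeta_2e_{34}+\zeta_3\big(2e_{34}e_{13}-e_{13}e_{34}+e_{34}^2\big)+\dots
$$

With commuting arguments, this is the four-point vertex. In the next step the associators contribute only from degree three onwards. After reordering with (5.3), the expression in parentheses in (5.5) is

$$
-\zeta_2e_{24}+\zeta_3\Big(e_{12}(e_{34}-e_{24})-e_{23}(e_{34}+3e_{24})+e_{24}(2e_{12}+e_{13}+3e_{23}+e_{24}+2e_{34})\Big)+\dots
$$

The choices $\pi(2)=1,3,4$ give three vertices at once. Up to $O(\alpha'^4)$,

$$
\begin{aligned}
V_{12,13}&=\alpha'^3\zeta_3(s_{34}-s_{24}),\qquad V_{23,13}=\alpha'^3\zeta_3(s_{34}+3s_{24}),\\
V_{24,13}&=\alpha'^2\zeta_2-\alpha'^3\zeta_3(2s_{12}+s_{13}+3s_{23}+s_{24}+2s_{34}).
\end{aligned}\tag{5.9}
$$

These agree with (C.1) of [1], whose first line corresponds to $V_{12,13}+V_{23,13}$.

## 6. The Z-theory action

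The vertices $V_T$ are not cyclically symmetric off shell. For example, $k_2\cdot k_3\ne k_4\cdot k_1$ at four points. This is remedied by using the planar variables [22]

$$
X_A=\tfrac12k_A^2,\qquad A\ \text{an interval}.
$$

For massless legs $X_A=s_A$. These $n(n-3)/2$ variables are related to the $s_{ij}$ other than $s_{1p}$ by an invertible triangular transformation, so we may regard $J_T$ as a function of them. Define

$$
W_T=\prod_A(1-P_A)\,J_T,\qquad P_Af=\frac1{X_A}\,(X_Af)\big|_{X_A=0}.\tag{6.1}
$$

In words, $W_T$ is the Laurent series of $J_T$ with every monomial containing a pole deleted. It can be computed algebraically from (3.2) and (5.6). By Lemma 1, it is holomorphic for ${\rm Re}\,\alpha'X_A>-1$. Its derivative expansion therefore converges for $|\alpha'X_A|<1$ at every multiplicity.

In (1.4), $X_A$ acts as $\frac12(\sum_{i\in A}\partial_i)^2$, and $\langle t\otimes\xi,t'\otimes\xi'\rangle={\rm tr}(tt')\,{\rm tr}(\xi\xi')$.

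### 6.1 The $\alpha'^2$-correction

The exact quartic vertex is given by $W_{12}=(F-1)/X_{12}$ and $W_{23}=(F-1)/X_{23}$. At five points one has, for example,

$$
J_{12,34}=\frac1{X_{12}X_{34}}-\alpha'^2\zeta_2\Big(\frac{X_{123}}{X_{12}}+\frac{X_{234}}{X_{34}}-1\Big)+O(\alpha'^3),
$$

so that $W_{12,34}=\alpha'^2\zeta_2+O(\alpha'^3)$. Writing $i$ for $\Phi_i$, the field equation through this order is

$$
\begin{aligned}
\tfrac12\Box\Phi={}&[1,2]-\alpha'^2\zeta_2\big(X_{23}[[1,2],3]+X_{12}[1,[2,3]]\big)\\
&+\alpha'^2\zeta_2\big([[1,[2,3]],4]+[1,[[2,3],4]]+[[1,2],[3,4]]+[[1,3],[2,4]]\big).
\end{aligned}\tag{6.2}
$$

Now write $X_{ij}=\partial_{ij}+\frac12\Box_i+\frac12\Box_j$ and eliminate $\Box\Phi$ on the right using the leading term. The second line becomes $\alpha'^2\zeta_2([[1,3],[2,4]]-[[1,2],[3,4]])$, which is the term found in [1]. The same mechanism works to all orders.

### 6.2 All orders

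**Theorem 4.** *The Euler–Lagrange expression of (1.4) is*

$$
E_S=\tfrac12\Box\Phi-\sum_{p\ge2}\sum_{T\in\mathcal S_p}W_TL_T(\Phi).
$$

*It has the same BG currents as (1.2). Moreover, if $E$ is the difference of the two sides of (1.2), then*

$$
E=(1+M)\,E_S ,
$$

*where $M=O(\Phi^2)$ is a linear operator that is local at each order in $\alpha'$. Since $1+M$ is formally invertible, the two equations are equivalent.*

**Proof.** The $n$-point vertex of (1.4) is

$$
\sum_BW[\omega_B]\ {\rm tr}(t_1\cdots t_n)\,{\rm tr}(\xi_B\xi_n).
$$

With $J$ in place of $W$, this sum is invariant under cyclic relabelling, because $Z(P|Q)$ is cyclic in both words. The relabelling permutes the $X_A$, and momentum conservation makes this true off shell as well. The projection (6.1) commutes with permutations of the $X_A$. The vertex is therefore cyclic, and its $n$ variations cancel the factor $1/(p+1)$. This gives $E_S$.

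Next apply $1=\prod_A\big(P_A+(1-P_A)\big)$ to $J_T$. By (2.3), the residue at $X_A=0$ is a product of two integrals. The first depends on the $X_C$ with $C\subsetneq A$. The second depends on those with $C\supsetneq A$ or $C\cap A=\emptyset$, which are its own planar variables. Iterating gives

$$
J_T=\sum_{\mathcal N}\ \prod_{A\in\mathcal N}\frac1{X_A}\ \prod_{v}W_{T_v}.\tag{6.3}
$$

Here $\mathcal N$ runs over families of pairwise nested or disjoint channels. The index $v$ runs over the members of $\mathcal N$ and the full set of labels, and $T_v$ is $T|v$ with all smaller members of $\mathcal N$ contracted.

Grouping (6.3) by the maximal members of $\mathcal N$ yields (3.2) with $W$ in place of $V$. Hence the currents $\phi_A$ of section 3 solve $E_S=0$.

Finally, expand the vertices $W_T$ in the $\partial_{ij}$ and $\Box_i$. In each monomial containing some $\Box_i$, substitute

$$
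\Box\Phi=2\sum W_TL_T(\Phi)+2E_S
$$

for one such factor. The first term raises the number of fields, so repeated substitution terminates at any fixed number of fields. Collecting the terms containing $E_S$, we get $\sum W_TL_T(\Phi)=V'(\Phi)+ME_S$, where $V'$ is free of $\Box_i$. The quadratic vertex has no derivatives, so $M=O(\Phi^2)$.

It follows that $\frac12\Box\Phi-V'(\Phi)=(1+M)E_S$. The currents $\phi_A$ solve this equation, so $V'$ obeys (3.4) for independent $s_{ij}$. That recursion fixes the vertices, and thus $V'$ is the right-hand side of (3.3). ∎

## 7. Closed-string integrals

In [1], sphere integrals are obtained from the single-valued image of the disk currents. That field becomes Lie-algebra valued in both groups only after a redefinition, which is not constructed there. We give an action that is biadjoint from the start.

Let $\mathcal C=\sum_Q{\rm tr}(\xi_Q)/(z_{q_1q_2}\cdots z_{q_nq_1})$, summed over cyclic orderings. Let $\tilde{\mathcal C}$ be its antiholomorphic counterpart for a second Lie algebra. For conserved but off-shell momenta, define

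$$
\mathcal A_n=\Big(\frac{\alpha'}\pi\Big)^{n-3}\!\int\frac{d^2z_1\cdots d^2z_n}{{\rm vol}\,SL(2,\mathbb C)}\ \mathcal C\,\tilde{\mathcal C}\prod_{i<j}|z_{ij}|^{2\alpha'k_i\cdot k_j}\prod_i\rho_i^{\alpha'k_i^2},\qquad \rho_i^{-1}=\max_{j,l\ne i}\Big|\frac1{z_{ij}}-\frac1{z_{il}}\Big| .\tag{7.1}
$$

Continuing off shell by a local scale at each puncture is standard in string field theory [23]. Our $\rho_i^{-1}$ is the diameter of the other punctures when $z_i$ is sent to infinity, in analogy with $z_{p1}$ on the disk.

Under a Möbius map $f$ one has $\rho_i\to|f'(z_i)|\rho_i$, so the integrand is invariant. It is also permutation symmetric. At $k_i^2=0$, (7.1) is the color-dressed sum of sphere integrals, normalized to have propagators $1/s_A$.

In this section $A$ is any subset with $2\le|A|\le n-2$, identified with its complement. Appendix B.3 proves the following.

**Lemma 4.** *Near vanishing momenta, $\mathcal A_n$ is meromorphic with at most simple poles at $X_A=0$. The residue is $\mathcal A_{|A|+1}\mathcal A_{n-|A|+1}$, with both adjoint indices of the intermediate leg contracted.*

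**Theorem 5.** *Let $\Gamma$ run over trees with $n$ labelled leaves and internal vertices of valence at least three, and let $E(\Gamma)$ be the set of internal edges. With adjoint indices contracted along these edges,*

$$
\mathcal W_n=\sum_\Gamma(-1)^{|E(\Gamma)|}\prod_{v}\mathcal A_v\prod_{e\in E(\Gamma)}\frac1{X_e}\tag{7.2}
$$

*is permutation symmetric and holomorphic near vanishing momenta. The action*

$$
S_{\rm sphere}=\int d^Dx\,\Big(\frac14\langle\Phi,\Box\Phi\rangle-\sum_{n\ge3}\frac1{n!}\mathcal W_n(\Phi,\ldots,\Phi)\Big)
$$

*has the sphere integrals as its tree amplitudes.*

**Proof.** The symmetry is manifest. A term of (7.2) has a pole at $X_A=0$ either from an edge or from exactly one vertex. In the second case, Lemma 4 equates its residue with that of the tree in which this vertex is split by a new edge. That tree has the opposite sign, so the residues cancel in pairs.

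Now insert (7.2) into the Feynman expansion of the action. A tree of $\mathcal A$-vertices appears with coefficient $\sum_{E'\subseteq E(\Gamma)}(-1)^{|E'|}$. This vanishes unless $E(\Gamma)$ is empty, which leaves $\mathcal A_n$. ∎

## 8. Conclusions and outlook

We have proved the equation of motion of [1], evaluated its vertices in terms of the Drinfeld associator, and derived it from a local action. The empirical rules of [1] have a common explanation. They assign the dominant regulator of each channel to the one Mandelstam variable on which the corresponding subdiagram does not depend.

### 8.1 Further directions

Each vertex of (1.4) is known at finite $\alpha'$, but we have not shown that the sum over the number of fields converges. This would be needed to study non-perturbative solutions. We also make no claim that the off-shell coefficients of (7.2) are MZVs, and a biadjoint analogue of (5.6) based on the Deligne associator remains to be found. Finally, (5.5) makes sense for any Drinfeld associator, which raises the question of which amplitude relations survive such a replacement.

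## Appendix A. The Lie-valued integrand

**Proof of Lemma 2.** Inserting $j$ between adjacent letters $a,b$ of a word $B$ multiplies $\omega_B$ by $1/z_{ja}-1/z_{jb}$. At either end of the word, the term for the missing neighbor is dropped. Summing over all insertions gives

$$
\Omega_R=\sum_{i\in R\setminus j}\frac1{z_{ji}}\ \Omega_{R\setminus j}\big|_{\xi_i\to[\xi_i,\xi_j]}.\tag{A.1}
$$

In particular, $\Omega_R$ is a Lie polynomial. For distinct $a,b\in R$ we claim

$$
z_{ba}\,\Omega_R=\sum_{R=R'\sqcup R'',\ a\in R',\ b\in R''}[\Omega_{R'},\Omega_{R''}].\tag{A.2}
$$

This is clear for $R=\{a,b\}$. Both sides obey (A.1) for each $j\ne a,b$, so it holds in general. Iterating (A.2) with $a=\min R$ and $b=\max R$ gives (2.4).

A multilinear Lie polynomial is determined by the coefficients of the words beginning with a fixed letter $a$. Hence

$$
\Omega_R=\sum_P\omega_{aP}\,[\ldots[[\xi_a,\xi_{p_1}],\xi_{p_2}],\ldots],
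$$

summed over orderings $P$ of $R\setminus a$. Use this for both entries of (A.2), with first letters $1$ and $p$. The result is the sum in (1.2), with each of its $p-2$ denominator factors reversed in sign. ∎

## Appendix B. Analytic continuation

### B.1 Factorization on the disk

**Proof of Lemma 1.** The integration simplex compactifies to an associahedron [16]. Near any point of it there are boundary coordinates $u_A\ge0$, indexed by pairwise nested or disjoint intervals. Up to positive analytic factors, $z_{ji}$ equals $\prod_{A\supseteq\{i,j\}}u_A$ and the Jacobian equals $\prod u_A^{|A|-2}$.

If $T|A$ has $c_A$ components, it has $|A|-c_A$ edges. The exponent of $u_A$ in the integrand is therefore $\alpha's_A+c_A-2$. A partition of unity and one integration by parts in each $u_A$ with $c_A=1$ prove the first claim.

For the residue, take ${\rm Re}\,\alpha's_C>0$ for the other intervals. Put $z_a=z_{\min A}+ty_a$ for $a\in A$, with $y_{\min A}=0$ and $y_{\max A}=1$. As $t\to0$, the integrand becomes $t^{\alpha's_A-1}dt$ times the integrands for $T|A$ and $T/A$. The $t$-integral has the pole $1/(\alpha's_A)$. This gives (2.3), which extends by analytic continuation. ∎

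### B.2 Regularized integrals and constant terms

**Proof of Lemma 3.** Let $H_m$ be the integral over $z_{a_1},\ldots,z_{a_m}$ with the first $2m$ regulators inserted. Let $d$ be the smallest distance between the unintegrated points.

*Step 1: a uniform bound.* We show that $H_m$ is meromorphic in $(\alpha',\lambda_1,\ldots,\lambda_{2m})$. More precisely, on each ball in these parameters there are constants $C,N$ and a product $q$ of affine-linear forms such that $qH_m$ is holomorphic and

$$
|qH_m|\le C\,d^{-N}.\tag{B.1}
$$

Here $q$, $C$ and $N$ are independent of the unintegrated points.

These points cut $[0,1]$ into segments of lengths $\ell\ge d$. In each segment, write the gaps between successive punctures as $\ell g_i/\sum g$, with the largest $g_i$ equal to $1$. Split the domain according to which gaps are largest, and according to the order of the $m$ remaining $g_i$. In each sector, write these as $x_1,\ x_1x_2,\ \ldots,\ x_1\cdots x_m$ with $x\in[0,1]^m$.

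Each $z_{ji}$ is a sum of gaps. It is therefore a monomial in $x$ times a smooth function with values in $[d/p,\,p]$ and uniformly bounded derivatives. The sector integral takes the form

$$
\int_{[0,1]^m}d^mx\ f\prod_kx_k^{L_k}.
$$

The function $f$ is entire in the parameters. On the given ball, each of its $x$-derivatives is bounded by a constant times a power of $1/d$.

Every gap adjacent to an integrated point carries a regulator. Hence each exponent $L_k$ is an affine function containing a nonempty sum of regulators. The integral converges when their real parts are large, and finitely many integrations by parts continue it to the ball and give (B.1).

*Step 2: induction.* Fix $r$. Let $K_m$ be the coefficient of $\alpha'^r\lambda_1^0\cdots\lambda_{2m}^0$ in $H_m$ in the region (4.2). We claim that $K_m$ is the result of the first $m$ regularized integrations at order $\alpha'^r$. This is clear for $m=0$.

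Write $\mu=\lambda_{2m-1}$ and $\nu=\lambda_{2m}$. In the region of convergence,

$$
H_m=\int_{z_b}^{z_c}dz\,(z-z_b)^\mu(z_c-z)^\nu H_{m-1}.
$$

Choose a ball in $(\alpha',\lambda_1,\ldots,\lambda_{2m-2})$ that contains the origin and meets the convergence region. For large ${\rm Re}\,\mu$ and ${\rm Re}\,\nu$, the bound (B.1) for $H_{m-1}$ extends this identity to that ball.

Laurent coefficients are integrals over a torus on which $q\neq0$. By (B.1) they may be taken under the $z$-integral. They are meromorphic in $\mu$ and $\nu$, so

$$
K_m={\rm CT}_\nu\,{\rm CT}_\mu\int_{z_b}^{z_c}dz\,(z-z_b)^\mu(z_c-z)^\nu K_{m-1},\tag{B.2}
$$

where the integral is continued analytically in $\mu$ and $\nu$.

By induction, $K_{m-1}$ has an expansion in terms $t^k\ln^lt$ at each endpoint, with $t$ the distance to that endpoint. Split (B.2) at the midpoint. In each half, the regulator of the far endpoint can be set to zero. For each term of the expansion, the constant term of $\int_0^{t_0}dt\,t^{\mu+k}\ln^lt$ at $\mu=0$ equals its regularized value (2.5). After finitely many terms the remainder is integrable. Hence $K_m={\rm reg}\int dz\,K_{m-1}$. The case $m=p-2$ is the lemma. ∎

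### B.3 Factorization on the sphere

**Proof of Lemma 4.** Work near a point of $\overline{\mathcal M}_{0,n}(\mathbb C)$, with boundary coordinates $u_A$. For each $i$, choose two labels $j_0,l_0\ne i$ that project to different special points on the component carrying $i$. The ratios

$$
\frac{z_{ij}^{-1}-z_{il}^{-1}}{z_{ij_0}^{-1}-z_{il_0}^{-1}}
$$

are then holomorphic near the point. The maximum of their moduli is Lipschitz and at least $1$. Up to powers of these maxima, the momentum-dependent factor in (7.1) is a product of powers of moduli of cross-ratios.

To find its exponents, set $z_a=w+ty_a$ for $a\in A$. As $t\to0$, the ratio $\rho_a/|t|$ tends to the scale on the sphere containing $A$ and one extra puncture at infinity. The other $\rho_i$ tend to the scales on the sphere with $A$ merged. The total power of $|t|$ is $\alpha'k_A^2=2\alpha'X_A$.

The forms $\mathcal C$ and $\tilde{\mathcal C}$ have logarithmic poles. After a partition of unity, $\mathcal A_n$ is thus a sum of integrals of

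$$
f\prod_A|u_A|^{2\alpha'X_A-2},
$$

where $f$ is Lipschitz in the coordinates and entire in the dot products.

Let ${\rm ev}_A$ set $u_A=0$, and apply $1=\prod_A\big({\rm ev}_A+(1-{\rm ev}_A)\big)$ to $f$. For a nonempty set $\mathcal N$ of boundary coordinates,

$$
\Big|\prod_{A\in\mathcal N}(1-{\rm ev}_A)f\Big|\le C\min_{A\in\mathcal N}|u_A|\le C\prod_{A\in\mathcal N}|u_A|^{1/|\mathcal N|}.
$$

The integrals over these $u_A$ therefore converge near $X=0$. Each remaining $u_A$-integral is elementary and gives a simple pole at $X_A=0$.

The residue may be computed where all other ${\rm Re}\,\alpha'X_C$ are positive. This region is nonempty: take $\alpha'k_i\cdot k_j$ negative for $i\neq j$ on the same side of the channel, and zero otherwise.

At $t=0$, the momentum-dependent factor splits into those of the two spheres. The scale factors of the new punctures equal $1$, since $k_A^2=0$. With $n\notin A$ and $z_n=\infty$, the form $\mathcal C$ reduces to ${\rm tr}(\Omega_p\xi_n)$, up to a sign that cancels against $\tilde{\mathcal C}$. It splits as in the proof of Theorem 1, and the intermediate state is adjoint because $\Omega_A$ is a Lie polynomial. Finally, $(\alpha'/\pi)\int d^2t\,|t|^{2\alpha'X_A-2}$ has the pole $1/X_A$. ∎
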